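\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{ex*}{Example}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ii}{\mathfrak{i}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Logarithmic forms and the minimal Tjurina number]{On the zeros of logarithmic forms and the minimal Tjurina number of a plane branch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Genzmer and Hernandes for the minimal Tjurina number in the topological class of a plane branch. Counting the zeros of a logarithmic form along the resolution bounds $\mu-\tau$ on the whole class, and a leaf of one foliation attains the bound. No cohomology or deformation theory is used. The Generic Basis Theorem, on which the original proof rests, comes out as a corollary.
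\end{abstract}

\maketitle

\begin{center} Mathematics Subject Classification: Primary 14H20; Secondary 14B05, 32S65.\end{center}

\begin{center} Keywords: Plane branches, Tjurina number, logarithmic forms.\end{center}

\section{Introduction.}

Consider a singular plane branch $S:\{f=0\}$ with Jacobian ideal $J(f)\subset\OO=\CC\{x,y\}$. The Milnor number $\mu=\dim_\CC\OO/J(f)$ depends only on the topological class $L$ of $S$. The Tjurina number $\tau=\dim_\CC\OO/((f)+J(f))$ varies in $L$, and one asks for its least value $\tau_{\min}$.

The work of Delorme \cite{De} gives $\tau_{\min}$ for one Puiseux pair, and Peraire \cite{Pe} found an algorithm for any class. Genzmer and Hernandes \cite{GH} proved a general formula, which compares $L$ with the class of the strict transform. An equivalent formula is due to Alberich-Carrami\~nana, Almir\'on, Blanco and Melle-Hern\'andez \cite{AABM}. Both papers deduce, for branches, the inequality $4\tau>3\mu$ proposed by Dimca and Greuel \cite{DG}.

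Both also depend on Genzmer's study \cite{G1} of the Saito basis and the moduli space of a generic branch. There, an auxiliary foliation is built for one curve of $L$. It is carried to the generic curve by a cohomological study of its deformations, and a further argument shows that its multiplicity is minimal. Genzmer later treated reducible curves \cite{G2}. Fortuny Ayuso and Rib\'on \cite{FR} gave another proof of the dimension formula of \cite{G1}, by constructing a basis of the K\"ahler differentials of a generic branch and following it under blowing-up.

The proof given here does not need to analyse the generic curve. Let $m_1,\dots,m_N$ be the multiplicities of the reduced total transforms of $S$ at the centers of its minimal embedded resolution. For a $1$-form $\omega$ with an isolated zero that leaves $S$ invariant, we show (Theorem \ref{count}) that
\[
\mu-\tau=\sum_{i=1}^N(k_i-1)(m_i-k_i-1)+z(\omega)-Z(\omega).
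\]
The $k_i$ are the multiplicities of the transforms of $\omega$, while $z(\omega)$ and $Z(\omega)$ count its zeros as a logarithmic form before and after the resolution. We use this identity twice. An element of a Saito basis has $z(\omega)=0$, so $\mu-\tau\le\sum[(m_i-2)^2/4]$ for every branch, where $[\,\cdot\,]$ is the integer part. A single example with $Z(\omega)=0$ and $k_i=[m_i/2]$ then gives
\begin{equation}\label{closed}
\mu-\tau_{\min}=\sum_{i=1}^N\left[\frac{(m_i-2)^2}{4}\right].
\end{equation}
From this we deduce the theorem of \cite{GH} in full, including the generic value of the index $\ii(S)$ (Theorem \ref{main}).

The example is a version of Genzmer's auxiliary foliation \cite[Section 2]{G1}, which follows the gluing method of Lins Neto \cite{LN}. We construct it directly, and we prove the combinatorial statement behind it by a parity argument in place of an induction on tables of cases. What is new is that the identity above makes the other steps of \cite{G1} unnecessary. The number $z(\omega)$ is Aleksandrov's logarithmic index \cite{Ale} of the dual vector field. The identity is an elementary form of a local second Chern class computation in the sense of Wahl \cite{Wah}; see \cite[Section 6]{La} for logarithmic forms. No result of these papers is assumed. We rely only on Saito's criterion and on classical facts about curves and surfaces, recalled where they are used.

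Section 2 introduces $z(\omega)$. Section 3 describes its behavior under blowing-up and gives the upper bound. Section 4 contains the example, the formula for $\tau_{\min}$ and the Dimca--Greuel inequality.

\section{The Saito basis and the zeros of a form.}

We write $\nu(\cdot)$ for the multiplicity of a function, a curve or a $1$-form, and $I(G,H)=\dim_\CC\OO/(G,H)$. Let $C:\{f=0\}$ be a reduced germ of curve, possibly reducible. The module $\Omega^1(C)$ consists of the holomorphic $1$-forms $\omega$ that leave $C$ invariant, that is, for which $f$ divides $\omega\wedge\dd f$.

\begin{thm*}[Saito \cite{Sa}]
The $\OO$-module $\Omega^1(C)$ is free of rank two. Two of its elements form a basis if and only if $\omega_1\wedge\omega_2=uf\,\dd x\wedge\dd y$ with $u$ a unit.
\end{thm*}

Such a \emph{Saito basis} remains a basis at nearby points, so we may regard $\Omega^1(C)$ as a vector bundle of rank two. For instance, $\{\dd x,x\,\dd y\}$ is a basis for $x=0$, and $\{y\,\dd x,x\,\dd y\}$ is a basis for $xy=0$. We count zeros in this bundle.

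\begin{defn}
A form $\omega=P_1\omega_1+P_2\omega_2\in\Omega^1(C)$ is \emph{primitive} if $P_1$ and $P_2$ are coprime. Its \emph{number of zeros} is then $z(\omega)=I(P_1,P_2)$.
\end{defn}

The ideal $(P_1,P_2)$ does not depend on the basis, and $z(\omega_1)=z(\omega_2)=0$. At a point $q$ other than the origin we write $z_q$. The first lemma appears in \cite{GH} in terms of cofactors.

\begin{lem}\label{df}
The form $\dd f$ is primitive and $z(\dd f)=\mu(C)-\tau(C)$.
\end{lem}

\begin{proof}
If $\dd f=P_1\omega_1+P_2\omega_2$, then
\[
\omega_1\wedge\dd f=uP_2f\,\dd x\wedge\dd y,\qquad \omega_2\wedge\dd f=-uP_1f\,\dd x\wedge\dd y.
\]
Now $gf\in J(f)$ if and only if $gf\,\dd x\wedge\dd y=\omega\wedge\dd f$ for some $\omega$, necessarily in $\Omega^1(C)$. Hence $(P_1,P_2)=J(f):f$. Multiplication by $f$ identifies $\OO/(J(f):f)$ with $((f)+J(f))/J(f)$, which has dimension $\mu-\tau$.
\end{proof}

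\begin{ex*}[\textbf{1}]
For $f=y^p-x^{p+1}$, the forms $(p+1)y\,\dd x-px\,\dd y$ and $\dd f$ are a Saito basis. So $z(\dd f)=0$ and $\tau=\mu$.
\end{ex*}

Next we compare two primitive forms $\omega=P_1\omega_1+P_2\omega_2$ and $\omega'=P_1'\omega_1+P_2'\omega_2$. Write $\omega\wedge\omega'=gf\,\dd x\wedge\dd y$ and suppose that $g\ne0$. Up to a unit, $g=P_1P_2'-P_2P_1'$. So, on the normalization of each branch $\gamma$ of $\{g=0\}$, we have $(P_1,P_2)=\phi_\gamma\cdot(P_1',P_2')$ for a nonzero meromorphic function $\phi_\gamma$. We call it the \emph{ratio} of $\omega$ to $\omega'$ along $\gamma$.

\begin{lem}\label{compare}
If $e_\gamma$ is the exponent of the branch $\gamma$ in $g$, then
\[
z(\omega)-z(\omega')=\sum_\gamma e_\gamma\ord\phi_\gamma .
\]
\end{lem}

\begin{proof}
After a generic constant change of basis, neither $P_1$ nor $P_1'$ vanishes identically on any $\gamma$. The right-hand side is then $I(P_1,g)-I(P_1',g)$, and
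\[
I(P_1,g)=z(\omega)+I(P_1,P_1'),\qquad I(P_1',g)=z(\omega')+I(P_1,P_1').\qedhere
\]
\end{proof}

\section{Blowing-up and the Tjurina number for $S$.}

Let $E$ be the blowing-up of the origin, written $E(x,t)=(x,xt)$ in the first chart, and let $D$ be its exceptional divisor. For a function $g$ put $\tilde g=x^{-\nu(g)}g\circ E$. The reduced total transform $C^*$ of $C$ has equation $x\tilde f$. The \emph{transform} of a form $\omega=A\,\dd x+B\,\dd y\in\Omega^1(C)$ of multiplicity $k$ is
\begin{equation}\label{transform}
\tilde\omega=\frac{E^*\omega}{x^{k}}=\frac{A\circ E+t\,B\circ E}{x^k}\,\dd x+\frac{B\circ E}{x^k}\,x\,\dd t .
\end{equation}
In the second chart we use $y^{-k}E^*\omega=t^{-k}\tilde\omega$ instead. We divide by $x^k$ even when $\omega$ is dicritical, so that $\tilde\omega$ always belongs to $\Omega^1(C^*)$.

At a general point of $D$, the forms $\dd x$ and $x\,\dd t$ are a basis of $\Omega^1(C^*)$, and the two coefficients in (\ref{transform}) do not both vanish. Therefore, if $\omega$ is primitive, then $\tilde\omega$ is primitive in $\Omega^1(C^*)$ at every point of $D$.

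\begin{prop}\label{blowup}
Let $m=\nu(C)$ and let $\omega\in\Omega^1(C)$ be primitive of multiplicity $k$. Then the integer
\[
z(\omega)-\sum_{q\in D}z_q(\tilde\omega)+(k-1)(m-k-1)
\]
does not depend on $\omega$.
\end{prop}

\begin{proof}
Let $\omega'$ be primitive of multiplicity $k'$, and write $\omega\wedge\omega'=gf\,\dd x\wedge\dd y$. If $g=0$, the two forms differ by a unit factor and there is nothing to prove. Otherwise, choose coordinates with $I(x,g)=\nu(g)$. We have
\begin{equation}\label{wedge}
\tilde\omega\wedge\tilde\omega'=x^{e}\tilde g\cdot x\tilde f\,\dd x\wedge\dd t,\qquad e=\nu(g)+m-k-k'\geq0 .
\end{equation}
We apply Lemma \ref{compare} to $\tilde\omega$ and $\tilde\omega'$ at all points of $D$ and add the results.

Along the strict transform of a branch $\gamma$ of $\{g=0\}$, the ratio is $x^{k'-k}\phi_\gamma$. By Lemma \ref{compare} at the origin, these branches contribute $z(\omega)-z(\omega')-(k-k')\nu(g)$.

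If $e>0$, the ratio along $D$ is a rational function $\phi(t)$, to be replaced by $t^{k'-k}\phi(t)$ at $t=\infty$. The orders add up to $k-k'$, so $D$ contributes $e(k-k')$. Altogether,
\[
\sum_{q\in D}\bigl(z_q(\tilde\omega)-z_q(\tilde\omega')\bigr)=z(\omega)-z(\omega')+(k-k')(m-k-k').
\]
The last term equals $(k-1)(m-k-1)-(k'-1)(m-k'-1)$.
\end{proof}

From now on $S:\{f=0\}$ is a singular branch of multiplicity $\nu$. Let $\pi:M\to(\CC^2,0)$ be its minimal embedded resolution, with successive centers $q_1=0,q_2,\dots,q_N$. Let $C_i$ be the germ at $q_i$ of the reduced total transform of $S$, and put $m_i=\nu(C_i)$.

Denote by $\theta_i\in\Omega^1(C_i)$ the iterated transform of $\theta_1=\dd f$. If $F$ is the pull-back of $f$ and $h$ is a reduced equation of $C_i$, then, up to a unit,
\begin{equation}\label{theta}
\theta_i=h\,\frac{\dd F}{F}\qquad\text{and}\qquad\nu(\theta_i)=m_i-1.
\end{equation}
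Indeed, $h\,\dd F/F$ has multiplicity $\nu(h)-1$ because $\nu(\dd F)=\nu(F)-1$. Its transform is thus $x\tilde h\,E^*(\dd F/F)$, and (\ref{theta}) follows by induction. Where the total transform has normal crossings, we may write $F=x^a$ or $F=x^ay^b$. There $h\,\dd F/F$ is $a\,\dd x$ or $ay\,\dd x+bx\,\dd y$, and its number of zeros is $0$.

We put $\rho(m)=[(m-2)^2/4]$. For every integer $k$,
\begin{equation}\label{amgm}
(k-1)(m-k-1)\le\rho(m),\quad\text{with equality if and only if }|2k-m|\le1.
\end{equation}

\begin{thm}\label{count}
Let $\omega\in\Omega^1(C_j)$ be primitive. For $i\geq j$, let $k_i$ be the multiplicity of its iterated transform at $q_i$. Let $Z(\omega)$ be the total number of zeros of its last transform at the points of $M$ above $q_j$. Then
\begin{equation}\label{identity}
z(\theta_j)=\sum_{i=j}^N(k_i-1)(m_i-k_i-1)+z(\omega)-Z(\omega).
\end{equation}
In particular $z(\theta_j)\le\sum_{i\ge j}\rho(m_i)$, and
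\begin{equation}\label{bound}
\mu-\tau=z(\theta_1)\le\sum_{i=1}^N\rho(m_i).
\end{equation}
\end{thm}

\begin{proof}
Apply Proposition \ref{blowup} at $q_i$ to $\theta_i$ and to the transform of $\omega$. By (\ref{theta}), the product term vanishes for $\theta_i$. So, when $q_i$ is blown up, the total number of zeros drops by $(k_i-1)(m_i-k_i-1)$ more for $\theta_j$ than for $\omega$. Since $Z(\theta_j)=0$, summing over $i$ gives (\ref{identity}). For the inequalities, take $\omega$ in a Saito basis and use (\ref{amgm}) and Lemma \ref{df}.
\end{proof}

\begin{ex*}[\textbf{1}]
In the class of $y^p-x^{p+1}$ the $m_i$ are $p,2,3,\dots,3$. Hence $\mu-\tau\le\rho(p)$ on the whole class.
\end{ex*}

\begin{ex*}[\textbf{2}]
For the characteristic exponents $(9,12,17)$ we have $\mu=98$, and the $m_i$ are $9,4,5,5,4,3,3,3$. Hence $\mu-\tau\le12+1+2+2+1=18$.
\end{ex*}

The theorem of \cite{GH} involves one more invariant. Choose coordinates in which the initial form of $f$ is $y^\nu$. Then $q_2$ is the origin of the chart $(x,t)$ and $\tilde f(0,t)=t^\nu$. For a nonzero $\omega\in\Omega^1(S)$, write $\tilde\omega=a\,\dd x+b\,x\,\dd t$ and put
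\[
i(\omega)=\ord_{t=0}a(0,t),\qquad \ii(S)=\min_\omega i(\omega).
\]
The minimum is finite, since $i(\dd f)=\nu$. A Saito basis of $S$ is called \emph{good} if its multiplicities $\nu_1,\nu_2$ satisfy $\nu_1+\nu_2=\nu$. Let $\widetilde\mu$ and $\widetilde\tau$ be the Milnor and Tjurina numbers of the strict transform $\widetilde S:\{\tilde f=0\}$. The blowing-up formula of \cite{GH} is also a consequence of Proposition \ref{blowup}. It is not needed for (\ref{closed}).

\begin{prop}\label{good}
If $S$ has a good basis $\{\omega_1,\omega_2\}$, then
\[
\mu-\tau=\widetilde\mu-\widetilde\tau+(\nu_1-1)(\nu_2-1)+\ii(S)-1.
\]
\end{prop}

\begin{proof}
By (\ref{wedge}), $\{\tilde\omega_1,\tilde\omega_2\}$ is a Saito basis of $\widetilde S\cup D$ at every point of $D$. Proposition \ref{blowup}, applied to $\dd f$ and $\omega_1$, gives $\mu-\tau=z(\theta_2)+(\nu_1-1)(\nu_2-1)$. It remains to compute $z(\theta_2)$.

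At $q_2$, every $\tilde\omega$ is a combination of $\tilde\omega_1$ and $\tilde\omega_2$, so we may suppose that $\ii(S)=i(\omega_1)$. Then $\tilde\omega_2-\lambda(t)\tilde\omega_1=x\alpha$ for some $\lambda\in\CC\{t\}$ and some holomorphic form $\alpha$. By Saito's criterion, $\{\tilde\omega_1,\alpha\}$ is a basis of $\Omega^1(\widetilde S)$. Write $\dd\tilde f=P\tilde\omega_1+Q\alpha$, so that $I(P,Q)=\widetilde\mu-\widetilde\tau$ by Lemma \ref{df}. We have $\tilde\omega_1\wedge\dd\tilde f=uQ\tilde f\,\dd x\wedge\dd t$ with $u$ a unit, and setting $x=0$ in the coefficients gives $I(x,Q)=\ii(S)-1$. In the basis $\{\tilde\omega_1,x\alpha\}$ of $\Omega^1(C_2)$ we therefore find
\[
z(x\,\dd\tilde f)=I(xP,Q)=\widetilde\mu-\widetilde\tau+\ii(S)-1.
\]

Finally we apply Lemma \ref{compare} to $\theta_2=x\,\dd\tilde f+\nu\tilde f\,\dd x$ and $x\,\dd\tilde f$. Here $g=\nu\,\partial\tilde f/\partial t$, which is prime to $x\tilde f$ because $\tilde f(0,t)=t^\nu$. Along a branch $\gamma$ of $\{g=0\}$ the ratio is $1+\nu\,(\dd x/x)/(\dd\tilde f/\tilde f)$. Its value at $q_2$ is $1+\nu\ord_\gamma x/\ord_\gamma\tilde f>0$. Hence $z(\theta_2)=z(x\,\dd\tilde f)$.
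\end{proof}

\section{The minimal Tjurina number and the Dimca--Greuel inequality.}

We first recall the combinatorics of the resolution, which depends only on $L$ and determines it (see \cite{Ca,Wal}). Let $D_i$ be the divisor created by blowing up $q_i$, or any of its strict transforms. Let $\nu_{(i)}$ be the multiplicity of the strict transform of $S$ at $q_i$. We write $j\to i$ if $q_j\in D_i$, and $j\sim i$ if $D_j$ and $D_i$ are distinct and meet in $M$. If $d_i\le2$ is the number of exceptional components through $q_i$, then $m_i=\nu_{(i)}+d_i$. At the last center, $\nu_{(N)}=1$ and $d_N=2$.

For $i<N$, the indices $j\to i$ form an interval $i+1,\dots,i+l$, with $d_j=2$ for $j>i+1$, and
\begin{equation}\label{proximity}
\nu_{(i)}=\sum_{j\to i}\nu_{(j)}.
\end{equation}
The only neighbor $j\sim i$ with $j>i$ is $i+l$.

Let $w_i$ be the number of neighbors $j\sim i$ with $j<i$. When $D_i$ is created it meets $d_i$ components, and it is later separated from one of them exactly when $d_{i+1}=2$. So $w_i=d_i-d_{i+1}+1$ for $i<N$, and $w_N=2$. Together with (\ref{proximity}), this gives for all $i$
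\begin{equation}\label{adjunction}
\sum_{j\to i}(m_j-2)-(m_i-2)=1-w_i .
\end{equation}

We now define
\begin{equation}\label{defc}
b_i=\left[\frac{m_i-1}{2}\right],\qquad c_i=\sum_{j\to i}b_j-b_i .
\end{equation}
Let $\epsilon_i\in\{0,1\}$ be the residue of $m_i$ modulo $2$, and let $o_i=\sum_{j\to i}\epsilon_j$. Since $2b_i=m_i-2+\epsilon_i$, relation (\ref{adjunction}) becomes
\begin{equation}\label{parity}
2c_i=1+o_i-w_i-\epsilon_i .
\end{equation}
Thus $c_i\geq-1$, with equality if and only if $w_i=2$, $\epsilon_i=1$ and $o_i=0$. In that case we call $i$ \emph{dicritical}; note that $\nu_{(i)}=m_i-2$ is then odd. The index $N$ is dicritical. A \emph{block} is a connected component of the graph obtained from the dual graph by deleting the dicritical vertices.

For $i<N$ the $c_i$ are the integers $p_i$ of \cite[Section 2.1]{G1}, where the next statement first appeared.

\begin{lem}\label{blocks}
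Two dicritical vertices are never adjacent, and every block contains a vertex $i$ with $c_i>0$.
\end{lem}

\begin{proof}
If $j\sim i$, $j<i$ and $\epsilon_i=1$, then $i\to j$. So $o_j>0$ and $j$ is not dicritical. This proves the first claim.

Suppose that all $c_i$ vanish on a block $\Gamma$. The largest vertex $j$ of $\Gamma$ has a larger neighbor, which must be dicritical, so $o_j>0$. Let $i$ be the smallest vertex of $\Gamma$ with $o_i>0$. By (\ref{parity}), $w_i+\epsilon_i\geq2$. If $\epsilon_i=1$, then $i$ has a smaller neighbor $j$, and the first paragraph shows that $j\in\Gamma$ and $o_j>0$. This contradicts the choice of $i$.

Hence $\epsilon_i=0$ and $w_i=2$. So $\nu_{(i)}$ is even, and no center after $q_i$ lies on $D_1\cup\dots\cup D_{i-1}$. By (\ref{proximity}), all of $\nu_{(1)},\dots,\nu_{(i)}$ are even, so none of $1,\dots,i$ is dicritical. Moreover $D_1\cup\dots\cup D_i$ stays connected in $M$. Therefore $1\in\Gamma$. But $w_1=\epsilon_1=0$, so $c_1>0$ by (\ref{parity}), a contradiction.
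\end{proof}

\begin{prop}\label{example}
There are a branch $S\in L$ and a primitive form $\omega\in\Omega^1(S)$ such that $Z(\omega)=0$ and $k_i=[m_i/2]$ for all $i$.
\end{prop}

\begin{proof}
{\bf Step 1: residues.} Put $\ell_i=-D_i^2$, and put $r_i=0$ if $i$ is dicritical. The intersection matrix of the $D_i$ is negative definite. So on each block $\Gamma$ there is a unique real divisor $R=\sum_{i\in\Gamma}r_iD_i$ with $R\cdot D_i=-c_i$ for $i\in\Gamma$, that is,
\begin{equation}\label{residues}
\ell_ir_i=\sum_{j\sim i}r_j+c_i .
\end{equation}
These $r_i$ are positive. Indeed, split $R=R_+-R_-$ into its positive and negative parts. From $R\cdot R_-\le0$ we get $R_-^2\geq R_+\cdot R_-\geq0$, so $R_-=0$. If $r_i=0$ for some $i\in\Gamma$, then (\ref{residues}) shows that $c_i$ and all the neighboring $r_j$ vanish. By connectedness all the $c_j$ would vanish on $\Gamma$, contrary to Lemma \ref{blocks}.

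{\bf Step 2: gluing.} Let $U_i$ be the line bundle of degree $-\ell_i$ over $\mathbb P^1$, with charts $(t,v)$ and $(1/t,t^{\ell_i}v)$. Choose distinct points $t_{ij}\in\CC$, one for each $j\sim i$. If $i$ is dicritical, put $\eta_i=\dd t$. Otherwise choose a polynomial $Q_i(t)$ of degree $c_i$, with simple roots different from the $t_{ij}$, and put
\[
\eta_i=r_i\frac{\dd v}{v}+\sum_{j\sim i}r_j\frac{\dd t}{t-t_{ij}}+\frac{\dd Q_i}{Q_i}.
\]
By (\ref{residues}), this form has no pole along the fiber $t=\infty$. In both cases there are coordinates $x=t-t_{ij}$, $y=v\exp\varphi(t)$ near $(t_{ij},0)$ in which the foliation $\eta_i=0$ is
\[
r_j\frac{\dd x}{x}+r_i\frac{\dd y}{y}=0 .
\]
If $i$ is dicritical, take $\varphi=0$ and recall that $r_i=0\neq r_j$. If not, let $r_i\,\dd\varphi$ be the sum of the terms of $\eta_i$ that are holomorphic at this point.

For each edge $i\sim j$, plumb small disc bundles in $U_i$ and $U_j$ by exchanging these coordinates, $(x,y)\mapsto(y,x)$. The foliations agree on the overlaps. We obtain a foliated smooth surface in which the zero sections have the weighted dual graph of $L$. We call this surface $M$ and the zero sections $D_i$. Let $\widehat S$ be the fiber of $U_N$ over a point of $\CC$ away from the two gluing regions. It is a leaf, because $N$ is dicritical.

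A smooth rational curve of self-intersection $-1$ on a smooth surface can be blown down to a smooth point \cite[Chapter III]{BHPV}. Blowing down $D_N,\dots,D_1$ in turn, we get $\pi:M\to(\CC^2,0)$. The branch $S=\pi(\widehat S)$ has the resolution graph of $L$, so $S\in L$. The slope of the image foliation is meromorphic on a punctured neighborhood of $0$, hence also at $0$ by Levi's extension theorem. So the foliation is given by $\omega=A\,\dd x+B\,\dd y$ with $A,B\in\OO$ coprime. This form is a primitive element of $\Omega^1(S)$.

{\bf Step 3: zeros and multiplicities.} Let $h$ be a local reduced equation of $\pi^{-1}(S)$. Dividing the forms of $\Omega^1(\pi^{-1}(S))$ by $h$ gives the bundle of logarithmic forms on $M$. Its local bases are $\{\dd x/x,\dd y/y\}$ where $h=xy$, and $\{\dd x,\dd y/y\}$ where $h=y$. We look at $\eta_i$ as a meromorphic section of this bundle near $D_i$.
\begin{itemize}
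\item If $i$ is not dicritical, then $r_i\neq0$, so $\eta_i$ is holomorphic and nonvanishing away from the $c_i$ roots of $Q_i$. At these roots, $Q_i\eta_i$ is holomorphic and nonvanishing.
\item If $i$ is dicritical, then $D_i$ meets exactly three other components of $\pi^{-1}(S)$. The section $\dd t$ has a simple zero along each of them, a double pole along $t=\infty$, and no other zero or pole.
\end{itemize}
In both cases $\eta_i$ is locally a meromorphic multiple of a nonvanishing section. So the foliation defines a line subbundle $\mathcal N$, and the degree of $\mathcal N$ on $D_i$ is $-c_i$. The last transform of $\omega$ is primitive, and its quotient by $h$ lies in $\mathcal N$. This quotient therefore generates $\mathcal N$, and $Z(\omega)=0$.

Put $b_i'=m_i-k_i-1$. For a single blowing-up we have $E^*(\omega/f)=x^{-(m-k-1)}\,\tilde\omega/(x\tilde f)$. Hence $\pi^*(\omega/f)$ is a meromorphic section of $\mathcal N$ with divisor $-\sum b_j'D_j^*$, where $D_j^*$ is the pull-back to $M$ of the exceptional divisor of the $j$-th blowing-up. Now $D_j^*\cdot D_i$ is $-1$ if $j=i$, is $1$ if $j\to i$, and is $0$ otherwise. Taking degrees on $D_i$, we find $c_i=\sum_{j\to i}b_j'-b_i'$. This is the triangular system (\ref{defc}), so $b_i'=b_i$, that is, $k_i=[m_i/2]$.
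\end{proof}

We can now prove (\ref{closed}). We also recover the Generic Basis Theorem of \cite{G1} for branches, with an explicit condition in place of genericity.

\begin{cor}\label{minimum}
We have $\mu-\tau_{\min}=\sum_{i=1}^N\rho(m_i)$. Every $S\in L$ with $\tau(S)=\tau_{\min}$ has a good basis with multiplicities $[\nu/2]$ and $\nu-[\nu/2]$.
\end{cor}

\begin{proof}
For the branch of Proposition \ref{example}, identity (\ref{identity}) reads $\mu-\tau=\sum\rho(m_i)+z(\omega)$. Since $z(\omega)\geq0$, the bound (\ref{bound}) is attained.

Now let $\tau(S)=\tau_{\min}$. By Theorem \ref{count}, $z(\theta_1)-z(\theta_2)\geq\rho(\nu)$. If $\omega$ has multiplicity $k$ and belongs to a Saito basis, then Proposition \ref{blowup} gives
\[
z(\theta_1)-z(\theta_2)=(k-1)(\nu-k-1)-\sum_{q\in D}z_q(\tilde\omega).
\]
By (\ref{amgm}), $|2k-\nu|\le1$ and $\tilde\omega$ has no zero on $D$. The multiplicities of a basis $\{\omega_1,\omega_2\}$ add up to at most $\nu$, so we are done unless both equal $(\nu-1)/2$. In that case $e=1$ in (\ref{wedge}), and the ratio $\phi$ of $\tilde\omega_2$ to $\tilde\omega_1$ along $D$ is holomorphic on all of $D$, hence constant. Then $\omega_2-\phi\,\omega_1$ has greater multiplicity, and $\{\omega_1,\omega_2-\phi\,\omega_1\}$ is the required basis.
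\end{proof}

\begin{ex*}[\textbf{1}]
For the exponents $(p,p+1)$ we get $\tau_{\min}=p(p-1)-\rho(p)$. For $p=141$ this is $14910$, the value obtained in \cite{GH} from Delorme's formula.
\end{ex*}

\begin{ex*}[\textbf{2}]
For $(9,12,17)$ the $c_i$ are $1,1,0,-1,1,1,0,-1$. The blocks are $\{1\}$, $\{2,3\}$, $\{5,7\}$ and $\{6\}$, and the $r_i$ are $\frac14,\frac23,\frac13,0,\frac25,\frac13,\frac15,0$. We get $\tau_{\min}=98-18=80$, as in \cite{Pe}.
\end{ex*}

Let $(\beta_0,\dots,\beta_s)$ be the characteristic exponents of $L$, so that $\beta_0=\nu$. Let $\widetilde L$ be the class of the strict transforms and $\widetilde\tau_{\min}$ its minimal Tjurina number. Up to isomorphism, the members of $L$ are the branches $x=\sigma^{\beta_0}$, $y=\sum_{k\geq\beta_1}a_k\sigma^k$, where the $a_{\beta_j}$ are nonzero, certain $a_k$ are zero, and the others are free. A property is \emph{generic} if it holds on a nonempty Zariski open set defined by finitely many of the $a_k$.

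\begin{thm}[Genzmer--Hernandes]\label{main}
A generic $S\in L$ satisfies $\tau(S)=\tau_{\min}$ and $\tau(\widetilde S)=\widetilde\tau_{\min}$. For every $S\in L$ with these two properties,
\begin{equation}\label{formula}
\mu-\tau_{\min}=\widetilde\mu-\widetilde\tau_{\min}+\left(\left[\frac{\beta_0}{2}\right]-1\right)\left(\beta_0-\left[\frac{\beta_0}{2}\right]-1\right)+\ii(S)-1
\end{equation}
and $\ii(S)=[\beta_0/2]+1-p_1(S)$. Here, with $n=\lceil\beta_1/(\beta_1-\beta_0)\rceil$, the integer $p_1(S)$ is given by
\[
\begin{array}{l|cc}
 & \beta_0\text{ even} & \beta_0\text{ odd}\\ \hline
n=2 & 1 & 0\\
n\geq3,\ \beta_1-\beta_0\text{ even} & 1 & 1\\
n\geq3\text{ odd},\ \beta_1-\beta_0\text{ odd} & (n-1)/2 & (n-3)/2\\
n\geq3\text{ even},\ \beta_1-\beta_0\text{ odd} & (n-2)/2 & (n-2)/2
\end{array}
\]
\end{thm}

\begin{proof}
The Taylor coefficients of the Weierstrass equation $f$, and those of $\tilde f$, are polynomials in the $a_k$. Both Tjurina ideals have codimension at most $\mu$, so they contain the $\mu$-th power of the maximal ideal. Thus $\tau(S)$ and $\tau(\widetilde S)$ are coranks of finite matrices with polynomial entries, and the two conditions are Zariski open. The first is nonempty by definition. For the second, let $T\in\widetilde L$. The intersection numbers of a branch with smooth curves depend only on its class, so there are coordinates $(x,t)$ in which $T$ meets $\{x=0\}$ with multiplicity $\beta_0$. Then $E(T)$ has multiplicity $\beta_0$ and strict transform $T$, so it belongs to $L$. The space of coefficients is irreducible, so both conditions hold generically.

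Formula (\ref{formula}) now follows from Corollary \ref{minimum} and Proposition \ref{good}. The product in it equals $\rho(\beta_0)$.

To find $\ii(S)$, we compute $\widetilde\mu-\widetilde\tau_{\min}$. For $j\geq2$, the reduced total transform of $\widetilde S$ at $q_j$ has multiplicity $\widetilde m_j=m_j-1$ if $j\to1$, and $\widetilde m_j=m_j$ otherwise. We have $\widetilde\mu-\widetilde\tau_{\min}=\sum_{j\geq2}\rho(\widetilde m_j)$. If $\widetilde S$ is singular, this is Corollary \ref{minimum}, since $q_2,\dots,q_N$ are the centers of its minimal embedded resolution. If $\widetilde S$ is smooth, then $1\le\widetilde m_j\le3$ and both sides vanish. Now $\rho(m_j)-\rho(m_j-1)=(m_j-2-\epsilon_j)/2$. So (\ref{adjunction}) and (\ref{parity}), with $w_1=0$, give
\[
(\mu-\tau_{\min})-(\widetilde\mu-\widetilde\tau_{\min})=\rho(\beta_0)+\frac{\beta_0-1-o_1}{2}=\rho(\beta_0)+\left[\frac{\beta_0}{2}\right]-c_1 .
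\]
Comparing with (\ref{formula}), we obtain $\ii(S)=[\beta_0/2]+1-c_1$.

It remains to check that $c_1=(1+o_1-\epsilon_1)/2$ is the number in the table. Put $d=\beta_1-\beta_0$. Along $\widetilde S$ the coordinates $x$ and $t$ have orders $\beta_0$ and $d$, so the centers on $D_1$ are $q_2,\dots,q_n$. If $n=2$, then $m_2=\beta_0+1$ and $c_1=1-\epsilon_1$. If $n\geq3$, then
\[
m_2=d+1,\qquad m_j=d+2\quad(2<j<n),\qquad m_n=\beta_0-(n-2)d+2 .
\]
For $d$ even, $o_1=1+\epsilon_1$ and $c_1=1$. For $d$ odd, $o_1=n-3+\epsilon_n$, where $\epsilon_n=1-\epsilon_1$ if $n$ is odd and $\epsilon_n=\epsilon_1$ if $n$ is even. This gives $c_1=(n-1)/2-\epsilon_1$ and $c_1=(n-2)/2$ respectively.
\end{proof}

The two corollaries of \cite{GH} follow as they do there. Let $S_{(i)}$ be the strict transform of $S$ at $q_i$.

\begin{cor}\label{dimca}
Summing over the $i$ with $\nu_{(i)}\geq2$, we have
\[
\tau_{\min}=\sum_i\left(\nu_{(i)}^2+\left[\frac{\nu_{(i)}}{2}\right]\left(\left[\frac{\nu_{(i)}}{2}\right]-\nu_{(i)}-1\right)-1+p_1(S_{(i)})\right).
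\]
Every singular branch satisfies $\tau\geq\frac34\mu+\frac18\left(\sqrt{1+4\mu}-1\right)$, and so $4\tau>3\mu$.
\end{cor}

\begin{proof}
Iterating Theorem \ref{main}, we get
\[
\mu-\tau_{\min}=\sum_i\left(\rho(\nu_{(i)})+\left[\frac{\nu_{(i)}}{2}\right]-p_1(S_{(i)})\right).
\]
Since $\mu=\sum\nu_{(i)}(\nu_{(i)}-1)$, this is the first claim. By the table, $p_1(S_{(i)})\geq0$, and $p_1(S_{(i)})\geq1$ when $\nu_{(i)}$ is even. So the $i$-th term of the last display is at most $(\nu_{(i)}-1)^2/4$. With $\kappa=\sum(\nu_{(i)}-1)$, it follows that $4\tau-3\mu\geq\kappa$. Finally $\mu\le\kappa^2+\kappa$, that is, $2\kappa\geq\sqrt{1+4\mu}-1$.
\end{proof}

\end{document}
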